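# A sharp nonlinear stability criterion for the coasting open universe with causal bulk viscosity and particle creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open universe filled with a bulk viscous fluid with particle creation is studied in General Relativity, in the Truncated and Full Causal theories. The transport coefficients are prescribed, and no law of variation of the Hubble parameter is assumed. For weak viscosity there is a coasting solution, $a\propto t$, whose density parameter is a constant between 0 and 1. We prove that it attracts every expanding non-tilted Bianchi type V model with positive density and non-positive viscous stress. We then remove all symmetry. On any closed hyperbolic space, and for a causal sound speed, the coasting solution is nonlinearly stable if $2/(3S)<M<6S$, where $S$ and $M$ are explicit functions of the fluid parameters. It is nonlinearly unstable if either inequality is reversed. Both cases occur. In particular, dust in the Full Causal theory is always unstable, although it is stable within Bianchi type V.

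## I. Introduction

Matter creation and bulk viscosity both lower the pressure of an expanding fluid. The first effect was formulated thermodynamically by Prigogine et al. [1]. The second has a causal description due to Israel and Stewart [2], applied to cosmology by Maartens [3]. Zeyauddin and Saha [4] combined the two in Bianchi type V. They imposed Berman's law $H\propto a^{-n}$ [5], obtained exact metrics with constant deceleration parameter $q$, and computed the viscosity that each metric requires. This leaves open whether a fluid with given coefficients approaches such an expansion, and whether the expansion survives inhomogeneity.

Homogeneous models with prescribed coefficients were studied as dynamical systems in [6, 7]. The closest work is that of Shogin, Amundsen and Hervik [8]. In Bianchi types IV and V, with bulk and shear viscosity, they found a locally attracting "transitionary" solution with $q=0$ and $0<\Omega<1$. On numerical evidence they conjectured that it attracts globally within those types. Linear density perturbations of causal viscous fluids were examined on other backgrounds in [9, 10], and local well-posedness of the nonlinear equations was proved in [11].

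Nonlinear stability under linear expansion is known for the Milne model in vacuum [12], with Vlasov matter [13] and with dust [14]. In those results $\Omega$ vanishes or tends to zero. The Einstein–de Sitter model with a polytropic fluid was recently proved stable [15]. We know of no nonlinear result without symmetry for the viscous coasting solution, where matter, viscous stress and curvature all stay of the same order.

We use units $8\pi G=1$ and signature $(-+++)$. The energy-momentum tensor is
$$T_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu},\qquad P=p+p_c+\Pi,\qquad p=\gamma\rho,\quad 0\le\gamma\le1. \tag{1}$$
A dot denotes the covariant derivative along $u$, and $\theta=u^\mu{}_{;\mu}=3H$. The particle density obeys $\dot\eta+\theta\eta=\Gamma$. We take the creation rate $\Gamma=\beta\eta\theta$ of [16], with $0\le\beta<1$. The creation pressure is then
$$p_c=-\frac{(\rho+p)\Gamma}{\eta\theta}=-\beta(1+\gamma)\rho, \tag{2}$$
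and $\eta$ decouples. The viscous stress satisfies
$$\tau\dot\Pi+\Pi=-\zeta\theta-\frac{\epsilon\tau\Pi}{2}\Big(\theta+\frac{\dot\tau}{\tau}-\frac{\dot\zeta}{\zeta}-\frac{\dot T}{T}\Big), \tag{3}$$
with $\epsilon=0$ in the **Truncated theory** and $\epsilon=1$ in the **Full Causal theory**. As in [8], we use the scale-invariant coefficients
$$\zeta=\zeta_0\rho^{1/2},\qquad \tau=\frac{\zeta}{b\rho},\qquad T\propto\rho^{r},\qquad r=\frac{\gamma}{1+\gamma}, \tag{4}$$
where $\zeta_0,b>0$. The relaxation time of [4] corresponds to $b=1$.

Section II gives the coasting solution. Section III proves its global attraction in Bianchi type V (Theorem 1) and then our main result, the stability criterion without symmetry (Theorem 2).

## II. Basic Equations

Put
$$h=\frac{\rho+P}{\rho},\quad h_e=(1-\beta)(1+\gamma),\quad v=-\frac\Pi\rho=h_e-h,\quad \alpha=\frac b{\zeta_0},\quad \kappa=1-\frac{\epsilon(1+r)}2>0 .$$
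By energy conservation, the bracket in (3) equals $\theta[1+(1+r)h]$. Hence, in any spacetime,
$$\dot\rho=-h\rho\theta,\qquad \dot h=\alpha\sqrt\rho\,v-\theta Q,\qquad Q(h)=b+v\Big(\kappa h-\frac\epsilon2\Big). \tag{5}$$
It follows that
$$\dot P=-c_s^2h\rho\theta+\alpha\rho^{3/2}v,\qquad c_s^2=h-1+Q/h . \tag{6}$$

The Bianchi type V metric is
$$ds^2=-dt^2+A_1^2dx^2+e^{2mx}(A_2^2dy^2+A_3^2dz^2),\qquad m>0 .$$
For a non-tilted fluid we may normalize $A_2A_3=A_1^2=a^2$. The field equations give the shear $\sigma^2=\sigma_0^2a^{-6}$ and
$$3H^2=\rho+\sigma_0^2a^{-6}+3m^2a^{-2}. \tag{7}$$

Under Berman's law, (7) reads $\rho=3h_0^2a^{-2n}-\sigma_0^2a^{-6}-3m^2a^{-2}$. Positivity at large $a$ requires $n\le1$. Positivity at small $a$ then requires $n=1$ and $\sigma_0=0$. So among the models of [4], only the isotropic coasting one can have positive density throughout its history.

A coasting solution with $\rho>0$ has $h=2/3$. Define
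$$\nu=h_e-\frac23,\qquad S=\frac32Q\Big(\frac23\Big)=\frac{3b}2+\nu\Big(\kappa-\frac{3\epsilon}4\Big),\qquad M=\frac{3b}\nu+3\kappa\nu . \tag{8}$$
We assume throughout that
$$\nu>0,\qquad S>0,\qquad \Omega_*:=\frac{4S^2}{3\alpha^2\nu^2}<1 . \tag{9}$$
The last condition says that $\zeta_0$ is small enough. Let $K=1-\Omega_*$, and let $\hat g$ have constant sectional curvature $-K$. Then (5) and (7) are solved by
$$g=-dt^2+t^2\hat g,\qquad \rho=3\Omega_*t^{-2},\qquad h=\tfrac23 . \tag{10}$$
For $\beta=0$ this is the transitionary solution of [8]. On it,
$$c_s^2=S-\tfrac13,\qquad \alpha\sqrt{3\Omega_*}=\frac{2S}\nu,\qquad M=3\frac{dQ}{dh}+\frac{2S}\nu>0 . \tag{11}$$

## III. The Cosmological Models

### A. Bianchi type V models

**Theorem 1.** *Consider a non-tilted Bianchi type V solution with $H>0$, $\rho>0$ and $\Pi\le0$ at one instant. It exists for all later proper time. As $t\to\infty$, the ratio $a/t$ tends to $m/\sqrt K$. The quantities $q$, $\sigma/H$, $\Pi/\rho+\nu$ and $\rho/3H^2-\Omega_*$ tend to zero at least as fast as a negative power of $t$.*

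*Proof.* By (5) and (7), $\rho$ and $H$ stay positive. Let a prime denote $d/d\ln a$, and put
$$Z=\ln\frac{\rho a^2}{3m^2},\qquad x=\frac{\sigma_0^2}{3m^2a^4},\qquad \Omega=\frac\rho{3H^2}=\frac{e^Z}{1+e^Z+x}.$$
Then
$$Z'=3(v-\nu),\qquad v'=v\big[G(v)-\alpha\sqrt{3\Omega}\big],\qquad x'=-4x, \tag{12}$$
where
$$G(v)=\frac{3b}v+3\kappa(h_e-v)-\frac{3\epsilon}2 .$$

The function $G$ decreases from $+\infty$ to $-\infty$ on $(0,\infty)$, with $dG/dv\le-3\kappa$. Also $v'=3b>0$ at $v=0$. Since $0<\Omega<1$, the variable $v$ enters a compact subinterval of $(0,\infty)$ and stays there. Thus the solution exists for all larger $a$.

Let $R(Z)=\alpha\sqrt{3e^Z/(1+e^Z)}$. This function is strictly increasing, and $0\le R-\alpha\sqrt{3\Omega}\le\sqrt3\,\alpha x$. By (9), there is a unique $Z_*$ with $R(Z_*)=G(\nu)=2S/\nu$. Consider the proper function
$$L=3\Big(v-\nu-\nu\ln\frac v\nu\Big)+\int_{Z_*}^Z\big[R-R(Z_*)\big]\,dZ+C_0x .$$
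Since $v$ is bounded, for large $C_0$ we have
$$L'=3(v-\nu)\big[G(v)-G(\nu)\big]+3(v-\nu)\big[R-\alpha\sqrt{3\Omega}\big]-4C_0x\le-9\kappa(v-\nu)^2-x .$$
So the orbit is bounded, and LaSalle's principle gives $(Z,v,x)\to(Z_*,\nu,0)$.

The eigenvalues at this point are $-4$ and the roots of $s^2+Ms+3SK$. All have negative real part, so the convergence is exponential in $\ln a$. The assertions now follow from
$$\dot a=m\sqrt{1+e^Z+x},\qquad \frac{\sigma^2}{3H^2}=\frac x{1+e^Z+x},\qquad q=\frac{2\sigma^2}{3H^2}+\frac{3h-2}2\,\Omega .\qquad∎$$

### B. Models without symmetry

Let $(\Sigma,\hat g)$ be any closed connected three-manifold of curvature $-K$. Initial data consist of a metric, a second fundamental form and $(\rho,u,\Pi)$ on $\Sigma$, satisfying the Einstein constraints. We measure their distance from the data of (10) at $t=1$ in the Sobolev space $H^{k+1}$ for the metric and in $H^k$ for the other fields.

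Such data are plentiful. Because $\rho+P\ne0$, the constraints can be solved pointwise for $(\rho,u)$ near (10). The metric, the second fundamental form and $h$ may therefore be perturbed freely.

**Theorem 2.** *Assume (9) and $\frac13<S<\frac43$, that is, $0<c_s^2<1$ on (10).*

*(i) Suppose that*
$$\frac2{3S}<M<6S . \tag{13}$$
*Then there are $k,\omega,\varepsilon_0,C>0$ with the following property. All smooth data at distance $\varepsilon\le\varepsilon_0$ launch a smooth solution on $[1,\infty)\times\Sigma$ whose causal geodesics are future complete. The normalized perturbation $U$, defined below, obeys $\|U\|_{H^4}\le C\varepsilon t^{-\omega}$. In particular, with $H=\theta/3$ and $q=-1-\dot H/H^2$,*
$$|q|+\Big|\frac\rho{3H^2}-\Omega_*\Big|+\Big|h-\frac23\Big|+\frac{|\sigma|}H\le C\varepsilon t^{-\omega}\quad\text{uniformly on }\Sigma .$$

*(ii) Suppose that $M>6S$ or $M<2/(3S)$. Then there are $d_0>0$ and a sequence of smooth data, converging in $C^\infty$ to those of (10), such that each solution contains a point where $|h-\frac23|\ge d_0$.*

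Since $h$ is a scalar and equals $2/3$ everywhere on (10), the instability in (ii) is not a coordinate effect.

#### 1. Gauge and evolution system

Let $N=\ln t$. A prime now means $\partial_N$, and the index 0 refers to $N$. Let $\bar\nabla$ be the connection of $\bar g=-dN^2+\hat g$, and let $\nabla$ and $\Delta=\nabla^i\nabla_i$ belong to $\hat g$. Write
$$g=e^{2N}\tilde g,\quad \tilde g=\bar g+\psi,\quad \rho=3\Omega_*e^{-2N}(1+\delta),\quad h=\tfrac23+\chi,\quad \tilde u^\mu=e^Nu^\mu,\quad V_i=\tilde g_{i\mu}\tilde u^\mu .$$
We use a generalized wave gauge, in the manner of [17]:
$$W_\mu:=\tilde g^{\alpha\beta}\big(\bar\nabla_\alpha\psi_{\beta\mu}-\tfrac12\bar\nabla_\mu\psi_{\alpha\beta}\big)-2\psi_{0\mu}=0 . \tag{14}$$
Replacing $R_{\mu\nu}$ by $R_{\mu\nu}-W_{(\mu;\nu)}$ turns Einstein's equations into wave equations with principal part $\tilde g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta\psi$. These are symmetric hyperbolic in $(\psi,\psi',\nabla\psi)$ [18].

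For the fluid, let $\mathfrak s=\ln\rho-\int h\,dh/Q$. The Jacobian $\partial(P,\mathfrak s)/\partial(\ln\rho,h)=-h\rho c_s^2/Q$ does not vanish near (10). The conservation laws and (3) are therefore equivalent to
$$\frac{\dot P}{c_s^2h\rho}+u^\mu{}_{;\mu}=\frac{\alpha\sqrt\rho\,v}{c_s^2h},\qquad h\rho\,\dot u_\mu+P_{,\mu}+u_\mu\dot P=0,\qquad \dot{\mathfrak s}=-\frac{\alpha\sqrt\rho\,vh}Q .$$
Contract the middle equation with the three vectors $\partial u^\mu/\partial V_i$, which span $u^\perp$. The result is symmetric hyperbolic in $(P,V,\mathfrak s)$, with the principal part of the Euler equations and sound speed $c_s$. A change of unknowns preserves this property.

Thus $U=(\psi,\psi',\nabla\psi,\delta,\chi,V)$ solves a symmetric hyperbolic system
$$\mathsf A^0(U)U'+\mathsf A^i(U)\nabla_iU=f(U),\qquad f(0)=0, \tag{15}$$
with $\mathsf A^0>0$ near $U=0$. By the scale invariance of (4), the coefficients do not contain $N$. They are smooth expressions in $U$ and $\hat g$ alone.

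We use the standard theory of such systems [19]. Smooth data give a unique local smooth solution, which depends smoothly on parameters. It continues as long as $U$ remains small and bounded in $C^1$.

At $N=0$ we may choose $\psi_{0\mu}$, and (14) then determines $\psi'_{0\mu}$. The Einstein constraints give $W'=0$ there. The Bianchi identity gives $W_{\mu;\nu}{}^{;\nu}+R_\mu{}^\nu W_\nu=0$. Hence $W\equiv0$, and the solution of (15) solves the original equations.

**Lemma 1.** *There is $\Theta\ge0$, independent of $k$, with the following property. For each $k\ge3$ there are $\varepsilon_k,C_k>0$ such that, as long as $\|U\|_{H^3}\le\varepsilon_k$,*
$$\|U(N)\|_{H^k}\le C_ke^{\Theta N}\|U(0)\|_{H^k}.$$

*Proof.* Write (15) as $U'+\mathsf B^i(U)\nabla_iU=f_1(U)$. The tensors $\mathsf B^i(0)$ and $df_1(0)$ are parallel. Commuting $\nabla^k$ with $\nabla_i$ produces only derivatives of order at most $k-1$. The Moser inequalities [19] therefore give
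$$(\partial_N+\mathsf B^i\nabla_i)\nabla^kU=df_1(0)\nabla^kU+R_k,\qquad \|R_k\|_{L^2}\le C_k\big(\|U\|_{H^{k-1}}+\|U\|_{C^1}\|U\|_{H^k}\big).$$
Let $E_j=\int\langle\mathsf A^0\nabla^jU,\nabla^jU\rangle$. Integration by parts yields
$$E_0'\le\Theta_0E_0,\qquad E_k'\le\Theta_0E_k+CE_k^{1/2}\|R_k\|_{L^2},$$
with $\Theta_0$ independent of $k$. Interpolate $H^{k-1}$ between $L^2$ and $H^k$, and take $\varepsilon_k$ small. Then $E_k'\le(\Theta_0+1)E_k+C_kE_0$, and Gronwall's lemma finishes the proof. ∎

#### 2. The linearized equations

Let $\mathbf z=(\psi,\delta,\chi,V)$. Denote by $\mathcal N(\mathbf z)=0$ the system formed by the ten Einstein equations, the gauge condition (14), and the transport equation in the form
$$\tilde u(\chi)=\alpha\sqrt{3\Omega_*(1+\delta)}\,(\nu-\chi)+\frac Qh\big[\tilde u(\ln(1+\delta))-2\tilde u^0\big]. \tag{16}$$
The operator $\mathcal N$ does not contain $N$ explicitly. Let $\mathcal L$ be its linearization at zero. We study $\mathcal L\mathbf z=F$.

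*Gauge part.* The Lie derivative of (10) along $\phi\,\partial_N+X$, with $X$ tangent to $\Sigma$, is the perturbation $\mathbf z[\phi,X]$ given by
$$\psi_{00}=-2(\phi'+\phi),\quad \psi_{0i}=X_i'-\nabla_i\phi,\quad \psi_{ij}=2\nabla_{(i}X_{j)}+2\phi\hat g_{ij},$$
$$\delta=-2\phi,\quad \chi=0,\quad V=-\nabla\phi .$$
It solves the linearized Einstein and transport equations. Substitution in the linearization of (14) gives
$$W_0=\phi''+2\phi'+(4-\Delta)\phi,\qquad W_i=-\big[X_i''+2X_i'+(2K-\Delta)X_i\big]. \tag{17}$$
The last term of (14) was chosen to make these equations decoupled and damped.

*Decomposition.* Let $\mathbb LX=2\nabla_{(i}X_{j)}-\frac23(\operatorname{div}X)\hat g_{ij}$. In $L^2$,
$$\|\mathbb LX\|^2=2\|\nabla X\|^2+\tfrac23\|\operatorname{div}X\|^2+4K\|X\|^2 ,$$
so $\mathbb L$ is injective. By York's decomposition [20], the trace-free part of $\psi_{ij}$ is uniquely $\mathbb LX+Y$, with $Y$ trace-free and divergence-free.

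Let $\langle\cdot\rangle$ denote the mean over $\Sigma$. Define $\phi$ by
$$\Delta\phi=\nabla^i(X_i'-\psi_{0i}),\qquad \langle\phi\rangle=\tfrac16\langle\hat g^{ij}\psi_{ij}\rangle .$$
Then $\mathbf z_P=\mathbf z-\mathbf z[\phi,X]$ has the Poisson form
$$\psi_{00}=-2\Phi,\quad \psi_{0i}=w_i,\quad \psi_{ij}=-2\Psi\hat g_{ij}+Y_{ij},\qquad \operatorname{div}w=0,\quad\langle\Psi\rangle=0 .$$

Call an operator on $\Sigma$ *of finite order* if it maps $H^{j+l}$ boundedly to $H^j$ for some $l$ and all $j$. The operators just used are of this kind. We write $\simeq$ for equality up to such operators applied to $F$ and its $N$-derivatives.

*Equations for $\mathbf z_P$.* The linearized Einstein equations in Poisson gauge are standard [21]. Here the conformal Hubble rate is 1 and the spatial curvature is $-K$. The normalized pressure perturbation is $\Omega_*(3\chi-\delta)$. For the fields of $\mathbf z_P$ the equations read
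$$(\Delta-3K)\Psi-3(\Psi'+\Phi)\simeq\tfrac32\Omega_*\delta, \tag{18}$$
$$\tfrac14(\Delta-2K)w-\nabla(\Psi'+\Phi)\simeq\Omega_*V, \tag{19}$$
$$\Psi''+2\Psi'+K\Psi+\Phi'+\Phi+\tfrac13\Delta(\Phi-\Psi)\simeq\tfrac12\Omega_*(3\chi-\delta), \tag{20}$$
$$\mathbb L\big(\nabla(\Psi-\Phi)-w'-2w\big)+Y''+2Y'-(\Delta+2K)Y\simeq0 . \tag{21}$$
To first order $\tilde u^0=1-\Phi$. Using (11), the linearization of (16) is
$$\chi'+(M-3S)\chi\simeq S(\delta'+\delta+2\Phi). \tag{22}$$

In constant curvature, $\Delta$ preserves trace-free divergence-free tensors. The York and Hodge decompositions therefore split (21) into
$$\Psi\simeq\Phi-\langle\Phi\rangle,\qquad w'+2w\simeq0,\qquad Y''+2Y'-(\Delta+2K)Y\simeq0 . \tag{23}$$
The identity
$$\tfrac12\|\nabla_kY_{ij}-\nabla_iY_{kj}\|^2=\|\nabla Y\|^2-3K\|Y\|^2$$
shows that $-(\Delta+2K)\ge K$ on these tensors.

The means of (18) and (20) give $\Omega_*\langle\delta\rangle\simeq-2\langle\Phi\rangle$ and $\frac32\Omega_*\langle\chi\rangle\simeq\langle\Phi\rangle'$. Then (22) gives
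$$\langle\Phi\rangle''+M\langle\Phi\rangle'+3SK\langle\Phi\rangle\simeq0 . \tag{24}$$

The mean-free parts of (18) and (20) give
$$\tfrac32\Omega_*(\delta-\langle\delta\rangle)\simeq(\Delta-3K-3)\Psi-3\Psi',\qquad \tfrac32\Omega_*(\chi-\langle\chi\rangle)\simeq\Psi''+2\Psi'+\tfrac13\Delta\Psi . \tag{25}$$
Insert (25) in (22), and use $(s+1)(s+1+K)-\Omega_*=(s+2)(s+K)$. On the eigenspace $-\Delta=\lambda>0$ we obtain $p_\lambda(\partial_N)\Psi\simeq0$, where
$$p_\lambda(s)=(s+2)(s^2+Ms+3SK)+\lambda\Big[\Big(S-\frac13\Big)s+2S-\frac M3\Big]. \tag{26}$$

Let $\Lambda_0$ be the supremum of the real parts of the roots of the following polynomials:

- $p_\lambda$, for the positive eigenvalues $\lambda$ of $-\Delta$ on functions;
- $s+2$ and $s^2+Ms+3SK$;
- $s^2+2s+\mu$, for all $\mu\ge K$.

This list covers (17), (23), (24) and (26).

**Lemma 2.** *The number $\Lambda_0$ is finite. It is negative in case (i) of Theorem 2 and positive in case (ii).*

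*Proof.* The polynomials other than $p_\lambda$ have roots whose real parts are bounded above by a negative constant.

Write $p_\lambda=s^3+a_2s^2+a_1s+a_0$. Then $a_2=2+M>0$, and
$$a_0=6SK+\tfrac\lambda3(6S-M),\qquad a_2a_1-a_0=2M(2+M)+3SKM+\lambda\big(SM-\tfrac23\big).$$
Under (13) both quantities are positive. By the Routh–Hurwitz criterion, all roots then have negative real part.

As $\lambda\to\infty$, one root tends to $-(6S-M)/(3c_s^2)$. The other two are asymptotic to $\pm ic_s\sqrt\lambda$, so they are complex conjugates. The three roots sum to $-(2+M)$. Hence the real part of the pair tends to $-(SM-\frac23)/(2c_s^2)$.

Both limits are finite. Both are negative in case (i), and one is positive in case (ii). The spectrum is discrete and unbounded, so the lemma follows. ∎

Put $|f|_j=\sum_{i\le j}\|\partial_N^if\|_{H^{j-i}}$.

**Lemma 3.** *Let $\Lambda>\Lambda_0$. For every $j$ there are $j'$ and $C$, independent of $N_1$, such that smooth solutions of $\mathcal L\mathbf z=F$ on $[0,N_1]$ satisfy*
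$$\sup_{[0,N_1]}e^{-\Lambda N}|\mathbf z|_j\le C\Big(|\mathbf z(0)|_{j'}+\sup_{[0,N_1]}e^{-\Lambda N}|F|_{j'}\Big). \tag{27}$$

*Proof.* Call a field *controlled* if, for every $j$, it obeys (27) in place of $\mathbf z$. The source $F$ is controlled. The property is preserved by $\partial_N$ and by operators of finite order.

Let $f$ be obtained from $\mathbf z$ by such operations. Suppose that $f$ solves one of the above equations with a controlled source. On an eigenspace of $-\Delta$ with eigenvalue $\lambda$, the equation has a companion matrix $\mathsf C_\lambda$ of size at most 3 and norm $O(1+\lambda)$. Its eigenvalues have real part at most $\Lambda_0$. Schur triangularization gives
$$\|e^{N\mathsf C_\lambda}\|\le C(1+\lambda)^2(1+N)^2e^{\Lambda_0N}.$$
The factor $(1+\lambda)^2$ costs four derivatives, and $(1+N)^2e^{(\Lambda_0-\Lambda)N}$ is bounded and integrable. Duhamel's formula therefore shows that $f$ is controlled. Higher $N$-derivatives are recovered from the equation.

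By (23), (24) and (26), this applies to $w$, $Y$, $\langle\Phi\rangle$ and $\Psi$. Hence $\Phi$ is controlled. So are $\delta$, $V$ and $\chi$, by (18)–(20). Thus $\mathbf z_P$ is controlled.

The linearized gauge condition now says that the two expressions (17) are controlled. So $\phi$ and $X$ are controlled, and so is $\mathbf z=\mathbf z_P+\mathbf z[\phi,X]$. ∎

#### 3. Proof of stability

Lemma 3 loses derivatives. We recover them by interpolating against Lemma 1, a device used near big bang singularities by Rodnianski and Speck [22].

Assume (13) and fix $0<\omega<-\Lambda_0$. Choose $\psi_{0\mu}=0$ initially, so that $\|U(0)\|_{H^k}\le C\varepsilon$. The nonlinear solution satisfies $\mathcal L\mathbf z=F$ with $F=\mathcal L\mathbf z-\mathcal N(\mathbf z)$. This is a smooth function of $\mathbf z$ and its first two derivatives, and it vanishes to second order.

All $N$-derivatives can be eliminated by (15). Lemma 3 with $j=5$ and $\Lambda=-\omega$ then provides an integer $\ell>4$ such that
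$$\sup e^{\omega N}\|U\|_{H^4}\le C\Big(\|U(0)\|_{H^\ell}+\sup e^{\omega N}\|U\|_{H^\ell}^2\Big), \tag{28}$$
as long as $\|U\|_{H^\ell}$ is small.

Choose $k>\ell$ so large that $\vartheta=(\ell-4)/(k-4)$ satisfies $\vartheta(\Theta+\omega)\le\omega/2$. This is possible because $\Theta$ is independent of $k$.

Suppose that $\|U\|_{H^4}\le C_*\varepsilon e^{-\omega N}$ on $[0,N_1]$, where $C_*\ge1$. For small $\varepsilon$, Lemma 1 and interpolation give
$$\|U\|_{H^\ell}\le C\|U\|_{H^4}^{1-\vartheta}\|U\|_{H^k}^{\vartheta}\le CC_*\varepsilon e^{-\omega N/2}.$$
By (28),
$$e^{\omega N}\|U\|_{H^4}\le C_1\varepsilon+C_2C_*^2\varepsilon^2,$$
with $C_1\ge1$ and $C_2$ independent of $C_*$ and $N_1$. Take $C_*=4C_1$ and $\varepsilon$ small. The assumed bound then improves by a factor 2.

By continuity and the continuation criterion, the solution is global and the bound holds for all $N\ge0$. The pointwise estimates follow from $H^4\subset C^2$ and (15).

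It remains to prove completeness. Take a future-directed causal geodesic with affine parameter $l\ge0$ and tangent $\xi$, where $g(\xi,\xi)\in\{0,-1\}$. Let $E=-g(\xi,\partial_N)$. Since $\psi$ is small, $E$ is comparable to $e^{2N}dN/dl$, and $|\xi|\le C\,dN/dl$ in the metric $dN^2+\hat g$.

The Lie derivative of $g$ along $\partial_N$ is $2g+e^{2N}\psi'$. Hence
$$\frac{dE}{dl}=-g(\xi,\xi)-\tfrac12e^{2N}\psi'(\xi,\xi)\le1+C\varepsilon e^{-\omega N}E\,\frac{dN}{dl}.$$
Gronwall's lemma gives $E\le C(E(0)+l)$, and so $d(e^{2N})/dl\le C(E(0)+l)$. Thus $N$ and $\xi$ stay bounded on bounded intervals of $l$. Since $\Sigma$ is compact, the geodesic is future complete. This proves (i). ∎

#### 4. Proof of instability

We follow Grenier's method of high-order approximate solutions [23]. By Lemma 2, there are a real eigenfunction $\varphi$, with $-\Delta\varphi=\lambda\varphi$, and a root $s$ of $p_\lambda$ such that
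$$\Lambda_1:=\operatorname{Re}s>\Lambda_0/2>0 .$$

*The growing mode.* Set $\Phi=\Psi=e^{sN}\varphi$, $w=0$ and $Y=0$. Define $\delta$, $V$ and $\chi$ by (18)–(20) with $F=0$. Then (21) and (22) hold as well.

Moreover $\chi\ne0$. Otherwise (25) would give $\lambda=3s(s+2)$, and $p_\lambda(s)=0$ would reduce to $(s+2)(s^2+2s+K)=0$. This is impossible for $\operatorname{Re}s>0$.

On fields proportional to $e^{sN}$ the operators (17) are invertible. We can therefore add a gauge term $\mathbf z[\phi,X]$ that enforces the linearized condition (14). This does not change $\chi$. After multiplying by a constant and taking the real part, we have a solution of $\mathcal L\mathbf z_1=0$ with
$$\chi_1=\operatorname{Re}(e^{sN})\,\varphi,\qquad |\mathbf z_1|_j\le C_je^{\Lambda_1N}.$$
By the linearized Bianchi identity, $\mathbf z_1$ also solves the linearization of (15).

*The data.* At $N=0$, let $(\psi,\psi'_{ij},\chi)$ be $\varepsilon$ times the corresponding fields of $\mathbf z_1$. Determine $\psi'_{0\mu}$ from (14), and $(\delta,V)$ from the constraints. These data are smooth in $\varepsilon$. Their first $\varepsilon$-derivative at $\varepsilon=0$ is the data of $\mathbf z_1$, because $\mathbf z_1$ satisfies the linearizations of the same relations.

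*The approximation.* On each bounded interval of $N$, the solution $\mathbf z^\varepsilon$ exists for small $\varepsilon$ and is smooth in $\varepsilon$. Its Taylor coefficients $\mathbf z_i$ are therefore defined for all $N\ge0$, and the first is $\mathbf z_1$.

For $i\ge2$ we have $\mathcal L\mathbf z_i=F_i$. Here $F_i$ is a sum of products of derivatives of lower coefficients, whose indices add up to $i$. Since $i\Lambda_1>\Lambda_0$, Lemma 3 with $\Lambda=i\Lambda_1$ gives inductively
$$|\mathbf z_i|_j\le C_{ij}e^{i\Lambda_1N}\quad\text{for all }j.$$

Let $U^J=\sum_{i=1}^J\varepsilon^iU_i$ be the corresponding Taylor polynomial of $U^\varepsilon$, and put $y=\varepsilon e^{\Lambda_1N}$. For small $y$ we have $|U^J|_4\le C_Jy$. Also $U^J$ solves (15) up to a remainder whose $H^3$ norm is at most $C_Jy^{J+1}$.

*The error.* Let $D=U^\varepsilon-U^J$. Suppose that $|U^J|_4$ and $\|D\|_{H^3}$ stay below a small constant that does not depend on $J$. The $H^3$ energy estimate for the difference then gives
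$$\|D(N)\|_{H^3}\le C_Je^{\Theta_1N}\varepsilon^{J+1}+C_J\int_0^Ne^{\Theta_1(N-N')}y(N')^{J+1}dN',$$
with $\Theta_1$ independent of $J$.

Fix $J$ with $(J+1)\Lambda_1>\Theta_1$. Then $\|D\|_{H^3}\le Cy^{J+1}$. By continuity, there is $y_0>0$, independent of $\varepsilon$, such that the solution exists and obeys this bound until $y=y_0$. In that range
$$\big\|\chi^\varepsilon-\varepsilon\operatorname{Re}(e^{sN})\varphi\big\|_{L^\infty}\le Cy^2 .$$

Decrease $y_0$ so that $Cy_0\le\frac12\max|\varphi|$. Choose times $N_n\to\infty$ at which $e^{sN_n}$ is real and positive, and let $\varepsilon_n=y_0e^{-\Lambda_1N_n}$. The data converge smoothly to those of (10), while
$$\max_\Sigma|\chi^{\varepsilon_n}(N_n)|\ge\tfrac12y_0\max|\varphi|=:d_0 .$$
This proves (ii). ∎

#### 5. The criterion in the two theories

Condition (13) depends on neither $\zeta_0$ nor $\Sigma$. In the following cases, $\zeta_0$ is any value small enough for (9).

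**Truncated theory.** Here $S=\nu+\frac32b$ and $M=3\nu+3b/\nu$. Condition (13) becomes
$$b(1-3\nu)<\nu^2,\qquad (2\nu+3b)(\nu^2+b)>\tfrac49\nu .$$
Both inequalities hold for every $b$ when $\nu\ge\sqrt2/3$.

- Radiation without creation has $\nu=\frac23$. It is stable in its whole causal range $0<b<\frac49$.
- Dust without creation has $\nu=\frac13$ and causal range $0<b<\frac23$. It is stable for $b>(\sqrt{17}-3)/18$ and unstable for smaller $b$.

**Full Causal theory.** Here $S=\frac32b-\frac14(1+2r)\nu$ and $M=3b/\nu+\frac32(1-r)\nu$.

- Dust has $r=0$ and $0<\nu\le\frac13$, so $M-6S=3b(\nu^{-1}-3)+3\nu>0$. It is unstable for every causal choice of $b$ and $\beta$.
- Radiation with $b=1$, the value used in [4], has $S=\frac54+\frac\beta2$. It is causal for $\beta<\frac16$. In that range $\frac92<M<\frac{15}2\le6S$, so it is stable.
- Stiff matter with $b=1$ has $S=\frac56+\beta$ and $\nu=\frac43-2\beta$. It is causal for $\beta<\frac12$. Here $M\ge3$, and (13) reduces to $5\nu^2-12\nu+4<0$. It is stable for $\beta<\frac7{15}$ and unstable for $\frac7{15}<\beta<\frac12$. Thus particle creation alone can destroy stability.

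## IV. Conclusion

Among the Bianchi type V models with constant deceleration parameter, only the isotropic coasting one can keep a positive density at all times. Under (9) this law need not be postulated, since every expanding non-tilted model with $\rho>0$ and $\Pi\le0$ approaches it. For purely bulk viscosity, now with particle creation, this proves the analogue of the conjecture of [8] for the transitionary solution in type V.

Without symmetry, the full nonlinear equations have a sharp threshold. The coasting universe is stable, and its small perturbations are future complete, for $2/(3S)<M<6S$. It is unstable outside the closure of this interval. The homogeneous analysis cannot detect the threshold, and the Truncated and Full Causal theories can lie on opposite sides of it for the same fluid.

The two endpoints of the interval are not decided here. Nor do we treat Eckart's theory, shear viscosity or other creation laws. On the coasting solution $|\Pi|/\rho=\nu$ is in general not small, so, as in [7, 8], the transport equation (3) is used beyond the near-equilibrium regime in which it was derived.

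## References

[1] I. Prigogine, J. Geheniau, E. Gunzig and P. Nardone, Gen. Relativ. Gravit. **21**, 767 (1989).

[2] W. Israel and J. M. Stewart, Ann. Phys. **118**, 341 (1979).

[3] R. Maartens, Class. Quantum Grav. **12**, 1455 (1995).

[4] M. Zeyauddin and B. Saha, arXiv:1306.2168.

[5] M. S. Berman, Nuovo Cimento B **74**, 182 (1983).

[6] R. J. van den Hoogen and A. A. Coley, Class. Quantum Grav. **12**, 2335 (1995).

[7] A. A. Coley, R. J. van den Hoogen and R. Maartens, Phys. Rev. D **54**, 1393 (1996).

[8] D. Shogin, P. A. Amundsen and S. Hervik, arXiv:1412.4915.

[9] O. F. Piattella, J. C. Fabris and W. Zimdahl, arXiv:1103.1328.

[10] G. Acquaviva, A. John and A. Pénin, arXiv:1608.01104.

[11] F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. Lett. **122**, 221602 (2019).

[12] L. Andersson and V. Moncrief, J. Differential Geom. **89**, 1 (2011).

[13] L. Andersson and D. Fajman, arXiv:1709.00267.

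[14] D. Fajman, M. Ofner and Z. Wyatt, arXiv:2107.00457.

[15] L. Bernhardt, D. Fajman and Z. Wyatt, arXiv:2607.09326.

[16] J. A. S. Lima, A. S. M. Germano and L. R. W. Abramo, Phys. Rev. D **53**, 4287 (1996).

[17] H. Ringström, Invent. Math. **173**, 123 (2008).

[18] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. **28**, 1 (1972).

[19] M. E. Taylor, *Partial Differential Equations III* (Springer), Chapters 13 and 16.

[20] J. W. York, J. Math. Phys. **14**, 456 (1973).

[21] E. Bertschinger, *Cosmological Dynamics*, arXiv:astro-ph/9503125, Section 4.

[22] I. Rodnianski and J. Speck, J. Eur. Math. Soc. **24**, 167 (2022).

[23] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
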